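\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[WEP and Riesz Interpolation Without Matrices]{The Weak Expectation Property and Riesz Interpolation Without Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kavruk proved that a unital C*-algebra $\cl A\subset B(H)$ has the weak expectation property (WEP) if and only if it has the $(2,3)$ tight Riesz interpolation property in $B(H)$ at every matricial level. We show that the first level is enough. More generally, for each finite system of strict linear inequalities with real coefficients, we determine the inclusions $\cl A\subset\cl B$ for which solvability in $\cl B$ implies solvability in $\cl A$. If an associated polyhedral cone is a direct sum of half-lines and cones over quadrilaterals, these are all inclusions. In every other case they are exactly the relatively weakly injective ones.

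It follows that WEP is detected by a three dimensional operator system, and by the decomposable norms of self-adjoint maps on $\ell^\infty_3$. We also classify the quotients of $\bb C^n$ that are exact, C*-nuclear or subhomogeneous.
\end{abstract}
\maketitle

Let $\cl A\subset\cl B$ be a unital inclusion of C*-algebras, and write $x<y$ when $y-x$ is positive and invertible. Following Kavruk \cite{Kav1}, we say that $\cl A$ has the \textbf{TR$(k,m)$-property} (tight Riesz interpolation) in $\cl B$ if, for all $x_i,y_j\in\cl A_{sa}$, the system
$$
x_1,\dots,x_k<z<y_1,\dots,y_m
$$
has a solution $z\in\cl A_{sa}$ as soon as it has one in $\cl B_{sa}$. The property is \textbf{complete} if it holds for $M_n(\cl A)\subset M_n(\cl B)$ for every $n$. Kavruk showed that TR$(2,2)$ always holds, and that complete TR$(2,3)$ in $B(H)$ is equivalent to Lance's weak expectation property \cite[Theorems 0.3 and 0.4]{Kav1}. He extended the latter result to relative weak injectivity in \cite{Kav3}. These theorems, like the order theoretic characterizations in \cite{FKPT} and \cite{Lu}, assume a condition at all matricial levels. Our first result removes the matrices.

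\begin{theorem}\label{thm A}
For a unital inclusion $\cl A\subset\cl B$ of C*-algebras the following are equivalent:
\begin{enumerate}
\item $\cl A$ is relatively weakly injective in $\cl B$;
\item $\cl A$ has the TR$(2,3)$-property in $\cl B$;
\item $\cl A$ has the TR$(k,m)$-property in $\cl B$ for some $k,m\geq2$ with $(k,m)\neq(2,2)$;
\item $\cl A$ has the complete TR$(k,m)$-property in $\cl B$ for all $k,m$.
\end{enumerate}
In particular, $\cl A\subset B(H)$ has WEP if and only if it has the TR$(2,3)$-property in $B(H)$.
\end{theorem}

Riesz interpolation concerns inequalities in one unknown. Our main result treats any number of unknowns. Given a real $n\times r$ matrix $c=(c_{ij})$, we say that $\cl A$ has the \textbf{$c$-interpolation property} in $\cl B$ if, for all $a_1,\dots,a_n\in\cl A_{sa}$, the system
\begin{equation}\label{eq system}
c_{i1}z_1+\dots+c_{ir}z_r<a_i\qquad(i=1,\dots,n)
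\end{equation}
has a solution in $\cl A_{sa}$ as soon as it has one in $\cl B_{sa}$. We attach to $c$ the polyhedral cone
$$
K_c=\Big\{y\in\bb R^n_+:\ \sum_i y_ic_{ij}=0\ \text{ for } j=1,\dots,r\Big\}.
$$
We call a cone \textbf{tame} if it is a direct sum of half-lines and cones over quadrilaterals.

\begin{theorem}\label{thm B}
Let $c$ be a real matrix and let $\cl A\subset\cl B$ be a unital inclusion of C*-algebras.
\begin{enumerate}
\item If $K_c$ is tame, then $\cl A$ has the $c$-interpolation property in $\cl B$.
\item If $K_c$ is not tame, then $\cl A$ has the $c$-interpolation property in $\cl B$ if and only if it is relatively weakly injective in $\cl B$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm A} comes from cones over products of two simplices. The cone over a pentagon improves the tensorial WEP criterion of \cite[Theorem 0.1]{Kav1}, which uses a four dimensional operator system and all matricial levels.

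\begin{theorem}\label{thm C}
Let $\zeta=(1,\omega,\omega^2,\omega^3,\omega^4)\in\bb C^5$, where $\omega=e^{2\pi i/5}$, and let $\cl T$ be the three dimensional operator system $\bb C^5/\spn\{\zeta^2,\bar\zeta^2\}$. A unital C*-algebra $\cl A$ has WEP if and only if
$$
(\cl A\otimes_{min}\cl T)^+=(\cl A\otimes_{max}\cl T)^+.
$$
No operator system of smaller dimension has this property.
\end{theorem}

The cone over a cube is related to a problem of Haagerup \cite[Problem 3.8]{Haa}. He asked whether a von Neumann algebra is injective when the decomposable and completely bounded norms agree for all maps from $\ell^\infty_3$ into it. Junge and Le Merdy proved this assuming the condition at all matricial levels (see \cite[Chapter 23]{Pi}), and Okayasu \cite{Ok} recently proved it as stated. We obtain the corresponding result for C*-algebras, and we need only self-adjoint maps.

\begin{theorem}\label{thm D}
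A unital C*-algebra $\cl A$ has WEP if and only if $\|\theta\|_{dec}=\|\theta\|_{cb}$ for every self-adjoint linear map $\theta:\ell^\infty_3\to\cl A$.
\end{theorem}

Finally, Theorem \ref{thm B} determines the nuclearity properties of all quotients $\bb C^n/J$ by null-subspaces (Theorem \ref{thm quotients}). This completes the classification of subhomogeneous minimal operator systems over polyhedral cones begun by Netzer \cite{Ne}. He settled the cones of dimension three and those whose facets omit at most two extreme rays. It also shows that $\spn\{1,\zeta,\bar\zeta\}\subset\bb C^5$ fails the lifting property.

Three earlier ideas enter the proofs. Pisier \cite[Remark 23.4]{Pi} observed that Haagerup's problem has a positive answer for a von Neumann algebra with a cyclic vector whose commutant is generated by two unitaries. We use cyclic vectors in the same way. The generators come from OpenAI's recent solution of the generator problem \cite{OAI}, whose relevance to Haagerup's problem is noted in \cite{Ok}. The reduction of a cone to its faces and quotients was used for subhomogeneity in \cite{Ne}. What we add is a perturbation argument that takes the place of Pisier's unitaries for a general cone, a description of the minimal cones that are not tame, and the passage to arbitrary inclusions through factor representations.

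In Section 1 we restate interpolation as an extension problem for maps with values in a cone. Section 2 contains the result on generators, with a proof. In Section 3 we show that two configurations of extreme rays force relative weak injectivity. In Section 4 we show that every cone which is not tame reduces to one of them. Theorems \ref{thm A} and \ref{thm B} are proved in Section 5, and the applications in Section 6.

\section{Preliminaries}

All C*-algebras, inclusions and representations are unital. We abbreviate (unital) completely positive to (u)cp. Weak convergence of operators refers to the weak operator topology.

\subsection{Relative Weak Injectivity}
We call $\cl A$ \textbf{relatively weakly injective} (r.w.i.) in $\cl B$ if the inclusion $\cl A\subset\cl A^{**}$ extends to a ucp map $\cl B\to\cl A^{**}$. This property clearly passes to $M_n(\cl A)\subset M_n(\cl B)$. It holds if and only if $\cl A\otimes_{max}\cl C\to\cl B\otimes_{max}\cl C$ is isometric for every C*-algebra $\cl C$ (\cite{La}, \cite[Proposition 3.6.6]{BO}). A C*-algebra $\cl A\subset B(H)$ has WEP if and only if it is r.w.i.\ in $B(H)$.

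\begin{lemma}\label{lem factor}
Suppose that every cyclic factor representation $\pi$ of $\cl A$ extends to a ucp map $\cl B\to\pi(\cl A)''$. Then $\cl A$ is r.w.i.\ in $\cl B$.
\end{lemma}

\begin{proof}
Let $\pi\times\rho$ be an irreducible representation of $\cl A\otimes_{max}\cl C$. The center of $M=\pi(\cl A)''$ commutes with the ranges of $\pi$ and $\rho$, so $M$ is a factor. Restriction to a nonzero cyclic subspace for $\pi$ is therefore a normal isomorphism of $M$ onto its image. By hypothesis, $\pi$ extends to a ucp map $\Phi:\cl B\to M\subset\rho(\cl C)'$. Then $\Phi\times\rho$ is contractive on $\cl B\otimes_{max}\cl C$ and extends $\pi\times\rho$. Taking the supremum over irreducible representations shows that $\cl A\otimes_{max}\cl C\to\cl B\otimes_{max}\cl C$ is isometric.
\end{proof}

\subsection{Cones}
By a \textbf{cone} we mean a polyhedral convex cone $K$ with $K\cap-K=\{0\}$. We write $V$ for its real linear span and put $\dim K=\dim V$. See \cite{Zi} for the following elementary facts.

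An extreme ray, or any generator of it, is called a \textbf{vertex}. Two distinct vertices are \textbf{adjacent}, or neighbors, if they span a two dimensional face, called an edge. The smallest face containing $v$ and $w$ is denoted by $v\vee w$. A \textbf{quadrilateral} is a three dimensional cone with four vertices. These can be scaled so that $v+w=p+q$, where $\{v,w\}$ and $\{p,q\}$ are the opposite pairs. Hence all quadrilaterals are isomorphic. The zero cone counts as tame.

For each facet we fix $\ell\in V^*$ that vanishes on it and is nonnegative and nonzero on $K$. These \textbf{facet functionals} span $V^*$ and define $K$. Those that vanish at a vertex $v$ span the annihilator $v^\perp$, and $v$ is \textbf{simple} if they are linearly independent. The image of $K$ in $V/\bb Rv$ is a cone, denoted by $K/v$. Its faces correspond bijectively to the faces of $K$ that contain $v$, with dimension lowered by one. In particular its vertices are the images $\bar x$ of the neighbors $x$ of $v$.

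For $X\in V\otimes B(H)$ and $\ell\in V^*$ we put $\ell(X)=(\ell\otimes id)(X)$. The involution and the topologies on $V\otimes B(H)$ are taken coordinatewise. We write $X\geq0$ if $\ell(X)\geq0$ for every facet functional, and hence for every $\ell$ that is nonnegative on $K$. Order intervals are bounded, because the facet functionals span $V^*$.

\subsection{Interpolation and Extension}
A linear map $f:\cl A_{sa}\to V$ is \textbf{$K$-positive} if $f(\cl A^+)\subset K$. Such a map is bounded. We say that $\cl A$ has the \textbf{$K$-extension property} in $\cl B$ if every $K$-positive map on $\cl A$ extends to a $K$-positive map on $\cl B$. Compare the Riesz--Arveson extension property of \cite{Kav3}.

\begin{proposition}\label{prop dual}
$\cl A$ has the $c$-interpolation property in $\cl B$ if and only if it has the $K_c$-extension property in $\cl B$.
\end{proposition}

\begin{proof}
For $\cl D=\cl A$ or $\cl B$, let $U_{\cl D}$ be the set of $a\in\cl D_{sa}^n$ for which \eqref{eq system} is solvable in $\cl D_{sa}$. It is an open convex cone containing $(1,\dots,1)$. A functional $F(a)=\sum_if_i(a_i)$ is nonnegative on $U_{\cl D}$ if and only if each $f_i$ is positive and $\sum_ic_{ij}f_i=0$ for all $j$. This says exactly that $(f_1,\dots,f_n)$ is $K_c$-positive.

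The interpolation property says that $U_{\cl B}\cap\cl A_{sa}^n=U_{\cl A}$. Suppose it holds. Since $\cl A^n_{sa}$ contains an interior point of $U_{\cl B}$, Krein's theorem extends any $F$ that is nonnegative on $U_{\cl A}$ to a functional that is nonnegative on $U_{\cl B}$.

Suppose instead that some $a\in U_{\cl B}\cap\cl A^n_{sa}$ is not in $U_{\cl A}$. By the Hahn--Banach theorem there is $F\neq0$, nonnegative on $U_{\cl A}$, with $F(a)\leq0$. An extension of $F$ that is nonnegative on the open set $U_{\cl B}$ would be strictly positive there. So no such extension exists.
\end{proof}

\begin{proposition}\label{prop easy}
Let $K$ be a cone.
\begin{enumerate}
\item If $\cl A$ is r.w.i.\ in $\cl B$, or if $K$ is tame, then $\cl A$ has the $K$-extension property in $\cl B$.
\item The $K$-extension property implies the $G$-extension property whenever $G$ is a face of $K$ or $G=K/v$ for a vertex $v$.
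\end{enumerate}
\end{proposition}

\begin{proof}
(1) The normal extension of a $K$-positive map to $\cl A^{**}$ is $K$-positive. In the first case we compose it with the ucp map $\cl B\to\cl A^{**}$. In the second case we may treat each summand separately. For a half-line we extend a positive functional. A quadrilateral is isomorphic to $K_c$ for $c=(1,1,-1,-1)^t$, so by Proposition \ref{prop dual} we need the TR$(2,2)$-property. This follows from \cite[Theorem 0.3]{Kav1} after embedding $\cl B$ in some $B(H)$.

(2) Let $f$ be $G$-positive, where $G$ is a face, and let $g$ be a $K$-positive extension. For $0\leq b\leq1$ we have $g(b)+g(1-b)=f(1)\in G$, so $g(b)\in G$.

Now let $f$ be $K/v$-positive, and lift it to a bounded linear map $f_0:\cl A_{sa}\to V$. If a facet functional $\ell$ vanishes at $v$, then $\ell\circ f_0$ is positive. The finitely many others have $\ell(v)>0$. By the Jordan decomposition there is a positive functional $\rho$ such that $\ell\circ f_0+\ell(v)\rho$ is positive for all of them. Thus $f_0+\rho(\cdot)v$ is $K$-positive. Extend it to $\cl B$ and compose with the quotient map.
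\end{proof}

\section{Generators of Factors}

The next theorem is due to OpenAI \cite[Theorem 1.1]{OAI}. Since that reference is a recent preprint, we include a proof. The strategy and the form of the perturbation are those of \cite{OAI}. The main change is that a power series estimate is replaced by the computation of a conditional expectation.

\begin{theorem}[OpenAI]\label{thm gen}
Let $P\subset M$ be $\mathrm{II}_1$ factors with separable predual and $P'\cap M=\bb C1$. Then $M=W^*(P,u)$ for some unitary $u$.
\end{theorem}

We work in a tracial ultrapower $M^{\cl U}$ and use the following facts.
\begin{itemize}
\item[(a)] For every separable von Neumann subalgebra $Q\subset M^{\cl U}$ there is a Haar unitary in $P^{\cl U}$ that is free from $Q$ (Popa \cite[Theorem 0.1(a)]{Po2}).
\item[(b)] If a Haar unitary $v$ is free from $Q$ and $d,d'\in Q$ are unitaries, then $dvd'$ is a Haar unitary free from $Q$.
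\item[(c)] Free self-adjoint elements of trace zero satisfy $\|\sum a_k\|\leq\max\|a_k\|+2(\sum\|a_k\|_2^2)^{1/2}$ (Voiculescu \cite{Vo}).
\item[(d)] If $Q,D_1,\dots,D_n$ are free, then the algebras $W^*(Q,D_j)$ are free with amalgamation over $Q$. In particular $E_Q(x_1\cdots x_n)=E_Q(x_1)\cdots E_Q(x_n)$ for $x_j\in W^*(Q,D_j)$.
\end{itemize}

\begin{proof}
Put $\gamma=e^{-\pi^2/6}$. Given a unitary $z\in M$, a finite set $F\subset M$ and $\epsilon>0$, let $O(z,F,\epsilon)$ be the set of unitaries $u\in M$ for which some word $w=v_1uv_2u\cdots v_nuv_{n+1}$, with unitaries $v_j\in P$, satisfies
$$
|\tau((w-\gamma z)y)|<\epsilon\qquad(y\in F).
$$
This set is open in the unitary group of $M$, which is complete for the $2$-norm. We claim that it is dense.

Fix $u$ and $n$. By (a), choose Haar unitaries $v_1,\dots,v_{n+1}\in P^{\cl U}$ such that $M,v_1,\dots,v_{n+1}$ are free. Put $p_j=v_1u\cdots v_ju$ for $j\leq n$, and $w=p_nv_{n+1}$. By (b), $p_1,\dots,p_n,w$ are Haar unitaries and $M,p_1,\dots,p_n,w$ are free. Let $Q=W^*(M,w)$. The algebras $gQg^{-1}$ are then free, as $g$ ranges over the free group generated by the $p_j$.

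Since $zw^*$ is a Haar unitary, $zw^*=e^{ia}$ for a self-adjoint $a\in Q$ that is uniformly distributed on $[-\pi,\pi]$. Thus $\tau(a)=0$ and $\tau(a^2)=\pi^2/3$. Define
$$
h=\frac1n\sum_{k=1}^np_k^{-1}ap_k,\qquad u'=ue^{ih},\qquad h_j=p_jhp_j^{-1}.
$$
By (c), $\|u'-u\|\leq\|h\|\leq3\pi/\sqrt n$. Moreover
$$
w':=v_1u'\cdots v_nu'v_{n+1}=e^{ih_1}\cdots e^{ih_n}w.
$$
Let $D_j$ be generated by the algebras $gQg^{-1}$ with $g=p_jp_k^{-1}$, $k\neq j$. The elements $p_jp_k^{-1}$ with $j\ne k$ are distinct and nontrivial, so $Q,D_1,\dots,D_n$ are free. We have $h_j=a/n+r_j$, where $r_j\in D_j$ has $\tau(r_j)=0$ and $\tau(r_j^2)=(n-1)\pi^2/(3n^2)$. Taylor's formula gives, in operator norm and with absolute constants,
$$
E_Q(e^{ih_j})=1+\frac{ia}n-\frac{\pi^2}{6n}+O(n^{-3/2})=\exp\Big(\frac{ia-\pi^2/6}{n}\Big)+O(n^{-3/2}).
$$
Both $E_Q(e^{ih_j})$ and the last exponential are contractions. So (d) and telescoping give
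$$
E_Q(w')=\gamma e^{ia}w+O(n^{-1/2})=\gamma z+O(n^{-1/2}).
$$
Take $n$ large, and represent $u'$ and the $v_j$ by sequences of unitaries in $M$ and $P$, respectively. Along the ultrafilter, the terms representing $u'$ lie in $O(z,F,\epsilon)$ and within $4\pi/\sqrt n$ of $u$ in $2$-norm. This proves the claim.

Let $z$ range over a countable $2$-norm dense set of unitaries, $F$ over the finite subsets of a countable $2$-norm dense subset of $M$, and $\epsilon$ over the positive rationals. By Baire's theorem some $u$ belongs to all the sets $O(z,F,\epsilon)$. Each $\gamma z$ is then a weak limit of unitaries in $W^*(P,u)$, so $W^*(P,u)=M$.
\end{proof}

The consequence we need follows by a classical matrix construction \cite{Wo}. No separability is assumed in it.

\begin{corollary}\label{cor gen}
If $N$ is a factor of type $\mathrm{II}$ or $\mathrm{III}$ and $F\subset N$ is finite, then $F\subset W^*(x,y)$ for some positive invertible $x,y\in N$.
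\end{corollary}

\begin{proof}
It suffices to find self-adjoint $x,y$. Write $N=N_1\bar\otimes B(\ell^2(I))$, with $I=\bb N$ if $N$ is infinite and $I=\{1,2,3,4\}$ if $N$ is finite. Given positive invertible contractions $y_j\in N_1$, for $j,j+1\in I$, put
$$
x=\sum_j2^{-j}\,1\otimes e_{jj},\qquad y=\sum_j2^{-j}y_j\otimes(e_{j,j+1}+e_{j+1,j}).
$$
Then $W^*(x,y)$ contains each $1\otimes e_{jj}$ and each $y_j\otimes e_{j,j+1}$. By polar decomposition it contains $W^*(y_1,y_2,\dots)\bar\otimes B(\ell^2(I))$. It remains to choose the $y_j$ so that the algebra they generate contains the matrix entries of the elements of $F$.

For $I=\bb N$ this is clear, since there are countably many entries. If $N$ is finite, the entries lie in a $\mathrm{II}_1$ subfactor $M\subset N_1$ with separable predual. By \cite{Po1}, $M$ has a hyperfinite subfactor $R$ with trivial relative commutant. The factor $R$ is generated by two self-adjoint elements. By Theorem \ref{thm gen}, $M$ is generated by three, and we may take these to be positive invertible contractions.
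\end{proof}

\section{Rigid Cones}

In this section $K$ is a nonzero cone, and we fix $\varphi\in V^*$ that is strictly positive on $K\setminus\{0\}$. We look for positive elements of $V\otimes M_k(N)$ that encode two given operators so tightly that everything below them almost commutes with these operators.

\begin{definition}\label{def rigid}
$K$ is \textbf{rigid} if there is a positive integer $k$ with the following property. For every von Neumann algebra $N\subset B(H)$ and all positive invertible $x,y\in N$ there are elements $X_t\geq0$ of $V\otimes M_k(N)$, defined for small $t>0$, such that:
\begin{enumerate}
\item $\varphi(X_t)\to1$ in norm as $t\to0$;
\item if $0\leq Y_t\leq X_t$ in $V\otimes B(H^k)$, then every weak cluster point of $\varphi(Y_t)$ as $t\to0$ has the form $\diag(T,\dots,T)$ with $T\in\{x,y\}'$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm rigid}
If $K$ is rigid and $\cl A$ has the $K$-extension property in $\cl B$, then $\cl A$ is r.w.i.\ in $\cl B$.
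\end{theorem}

\begin{proof}
Let $\pi:\cl A\to B(L)$ be a factor representation with cyclic vector $\xi$, and let $M=\pi(\cl A)''$. By Lemma \ref{lem factor} it suffices to extend $\pi$ to a ucp map $\cl B\to M$. If $M$ has type I, this is Arveson's extension theorem. Otherwise $M'$ is a factor of type II or III. We can then write $L=H^k$ and $M'=M_k(N)$, where $N\subset B(H)$ is again such a factor. Thus
$$
M=\{\diag(T,\dots,T):T\in N'\}.
$$

Fix a finite set $F\subset N$. Choose $x,y$ by Corollary \ref{cor gen} and $X_t$ by Definition \ref{def rigid}. Since the coordinates of $X_t$ commute with $\pi(\cl A)$, the formula
$$
\ell(f_t(a))=\langle\pi(a)\ell(X_t)\xi,\xi\rangle\qquad(\ell\in V^*)
$$
defines a $K$-positive map $f_t$ on $\cl A$. Let $g_t$ be a $K$-positive extension to $\cl B$, extended to be complex linear. If $\ell$ is nonnegative on $K$, then $\ell\circ g_t$ is a positive functional. For $a_1,a_2\in\cl A$ and $b\in\cl B$ the Cauchy--Schwarz inequality gives
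$$
|\ell(g_t(a_2^*ba_1))|\leq\|b\|\,\|\ell(X_t)\|\,\|\pi(a_1)\xi\|\,\|\pi(a_2)\xi\|.
$$
Such functionals $\ell$ span $V^*$, and $\xi$ is cyclic. So there is a linear map $\Psi_t:\cl B\to V\otimes B(L)$ with
$$
\langle\ell(\Psi_t(b))\pi(a_1)\xi,\pi(a_2)\xi\rangle=\ell(g_t(a_2^*ba_1))\qquad(\ell\in V^*).
$$
We have $\ell(\Psi_t(a))=\pi(a)\ell(X_t)$ for $a\in\cl A$. If $\ell$ is nonnegative on $K$, then $\ell\circ\Psi_t$ is cp, because $\sum_{i,j}\ell(g_t(a_i^*b_{ij}a_j))\geq0$ for $(b_{ij})\geq0$. In particular
$$
0\leq\Psi_t(b)\leq X_t\qquad(0\leq b\leq1).
$$

Let $\Phi_F$ be a point-weak cluster point of the cp maps $\varphi\circ\Psi_t$ as $t\to0$. By condition (1) it exists, is ucp and extends $\pi$. By condition (2) its values have the form $\diag(T,\dots,T)$ with $T\in F'$. A point-weak cluster point of the net $(\Phi_F)$, as $F$ increases to $N$, is a ucp extension of $\pi$ with values in $M$.
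\end{proof}

We construct $X_t$ by perturbing a diagonal matrix of vertices. Let $v_1,\dots,v_k$ be distinct vertices, scaled so that $\varphi(v_\alpha)=1$, and put
$$
D=\diag(v_1\otimes1,\dots,v_k\otimes1)\in V\otimes M_k(N).
$$
For a facet functional $\ell$, let $P_\ell$ be the projection onto the kernel of the scalar diagonal matrix $\ell(D)$. Let $R_\ell$ be the inverse of $\ell(D)$ on the range of $1-P_\ell$, extended by zero.

\begin{lemma}\label{lem pert}
Let $Z,C\in V\otimes M_k(N)$ be self-adjoint. Suppose that every facet functional $\ell$ satisfies
\begin{equation}\label{eq second}
P_\ell\,\ell(Z)P_\ell=0,\qquad P_\ell\,\ell(C)P_\ell\geq P_\ell\,\ell(Z)R_\ell\,\ell(Z)P_\ell.
\end{equation}
Call $\ell$ tight if the inequality is an equality, and suppose that for each $\alpha$ the tight functionals vanishing at $v_\alpha$ span $v_\alpha^\perp$. Fix an interior point $v_0$ of $K$ and put
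$$
X_t=D+tZ+t^2C+t^{5/2}v_0\otimes1.
$$
Then $X_t\geq0$ for small $t>0$, and $\varphi(X_t)\to1$. If $0\leq Y_t\leq X_t$, then every weak cluster point of $\varphi(Y_t)$ as $t\to0$ has the form $\diag(T_1,\dots,T_k)$, where the $T_\alpha$ are self-adjoint and
\begin{equation}\label{eq intertwine}
T_\alpha\,\ell(Z_{\alpha\beta})=\ell(Z_{\alpha\beta})\,T_\beta\qquad\text{for all }\ell\in v_\alpha^\perp\cap v_\beta^\perp.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\varphi(X_t)\to\varphi(D)=1$. Fix a facet functional $\ell$ and write $P=P_\ell$, $R=R_\ell$. For small $t$, the corner of $\ell(X_t)$ determined by $1-P$ is positive with inverse $R+O(t)$. Also $(1-P)\ell(X_t)P=t\ell(Z)P+O(t^2)$. The Schur complement of this corner is therefore
$$
t^2\big(P\ell(C)P-P\ell(Z)R\ell(Z)P\big)+t^{5/2}\ell(v_0)P+O(t^3).
$$
It is positive for small $t$, since $\ell(v_0)>0$. Hence $X_t\geq0$.

Given a cluster point of $\varphi(Y_t)$, pass to a subnet along which $Y_t$ converges weakly to some $Y$, so that the cluster point is $\varphi(Y)$. Then $0\leq Y\leq D$, so $\ell(Y)P_\ell=0=P_\ell\,\ell(Y)$ for every facet functional. Thus the entry $Y_{\alpha\beta}$ is annihilated by $v_\alpha^\perp$ and by $v_\beta^\perp$. It follows that $Y=\diag(v_\alpha\otimes T_\alpha)$ with $T_\alpha$ self-adjoint. Put $T=\diag(T_\alpha)$. Then $\varphi(Y)=T$ and $\ell(Y)=T\ell(D)$.

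Now let $\ell$ be tight, and put $E_t=P-tR\ell(Z)P$. Expanding and using \eqref{eq second}, we find
$$
E_t^*\ell(X_t)E_t=t^2\big(P\ell(C)P-P\ell(Z)R\ell(Z)P\big)+O(t^{5/2})=O(t^{5/2}).
$$
Since $0\leq\ell(Y_t)\leq\ell(X_t)$, this gives
$$
\|\ell(Y_t)E_t\|^2\leq\|\ell(X_t)\|\,\|E_t^*\ell(X_t)E_t\|=O(t^{5/2}).
$$
Thus $t^{-1}\ell(Y_t)E_t\to0$ in norm. Along the subnet we obtain the weak limit
$$
t^{-1}\ell(Y_t)P\longrightarrow\ell(Y)R\ell(Z)P=T(1-P)\ell(Z)P=T\ell(Z)P.
$$
If $\ell(v_\beta)=0$, the $(\alpha,\beta)$ entry of this relation reads
$$
t^{-1}\ell((Y_t)_{\alpha\beta})\longrightarrow T_\alpha\,\ell(Z_{\alpha\beta}).
$$
Both sides are linear in $\ell$, so by the spanning hypothesis this holds for all $\ell\in v_\beta^\perp$. Interchanging $\alpha$ and $\beta$ and taking adjoints, we see that the left side converges to $\ell(Z_{\alpha\beta})T_\beta$ for all $\ell\in v_\alpha^\perp$. This proves \eqref{eq intertwine}.
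\end{proof}

\begin{proposition}\label{prop three}
Suppose that $K$ has distinct simple vertices $v_1,v_2,v_3$ such that $v_1$ is adjacent to neither $v_2$ nor $v_3$. Then $K$ is rigid.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem pert} with $k=3$. For $\beta=2,3$ the face $v_1\vee v_\beta$ has dimension at least three, so it contains some $z_\beta\notin\spn\{v_1,v_\beta\}$. Put
$$
Z=\begin{pmatrix}0&z_2\otimes x&z_3\otimes y\\ z_2\otimes x&0&0\\ z_3\otimes y&0&0\end{pmatrix}.
$$
A facet functional vanishing at $v_1$ and $v_\beta$ vanishes at $z_\beta$, so $P_\ell\,\ell(Z)P_\ell=0$. For any $\alpha,\beta$, the facet functionals that vanish at both $v_\alpha$ and $v_\beta$ are linearly independent, because $v_\alpha$ is simple. We can therefore choose a self-adjoint $C$ such that
$$
\ell(C_{\alpha\beta})=(\ell(Z)R_\ell\,\ell(Z))_{\alpha\beta}
$$
for all $\alpha,\beta$ and all these functionals. Then every facet functional is tight, and the lemma applies.

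In \eqref{eq intertwine} take $\ell$ vanishing at $v_1,v_2$ with $\ell(z_2)=1$. We get $T_1x=xT_2$, and by taking adjoints $xT_1=T_2x$. Hence $T_1x^2=xT_2x=x^2T_1$. As $x$ is positive, $T_1$ commutes with $x$. As $x$ is invertible, $T_2=T_1$. In the same way $T_1$ commutes with $y$ and $T_3=T_1$.
\end{proof}

In the second configuration the vertices need not be simple, and we cannot make every facet functional tight. A generic choice of $Z$ makes enough of them tight.

\begin{proposition}\label{prop two}
Suppose that $\dim K\geq4$ and that $K$ has vertices $v_1,v_2$ lying in no common facet. Then $K$ is rigid.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem pert} with $k=2$. Let $\cl F_\alpha$ be the set of facet functionals vanishing at $v_\alpha$, scaled to take the value $1$ at the other of the two vertices. Suppose that $S\subset\cl F_\alpha$ is a basis of $v_\alpha^\perp$ and that $\ell'\in\cl F_\alpha\setminus S$. Write $\ell'=\sum_{\ell\in S}\lambda_\ell\,\ell$. At least two coefficients are nonzero, since different facets span different hyperplanes. The quadratic form
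$$
z\longmapsto\ell'(z)^2-\sum_{\ell\in S}\lambda_\ell\,\ell(z)^2
$$
therefore has a cross term and is not zero. Choose $z_0\notin\spn\{v_1,v_2\}$ at which none of these finitely many forms vanishes. Choose $z_1$ so that $v_1,v_2,z_0,z_1$ are linearly independent.

The polyhedron
$$
\{a\in V/\bb Rv_\alpha:\ \ell(a)\geq\ell(z_0)^2\text{ for all }\ell\in\cl F_\alpha\}
$$
is nonempty and contains no line, so it has an extreme point $a_\alpha$. At $a_\alpha$ equality holds on some basis $S_\alpha\subset\cl F_\alpha$ of $v_\alpha^\perp$. By the choice of $z_0$, all the other inequalities are strict.

For $\delta>0$ put $W=z_0\otimes1+\delta z_1\otimes(x+iy)$ and
$$
Z=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad C=\begin{pmatrix}C_1&0\\0&C_2\end{pmatrix},
$$
where $C_1,C_2\in V\otimes N$ are self-adjoint and satisfy
$$
\ell(C_1)=\ell(W)\ell(W)^*\quad(\ell\in S_1),\qquad \ell(C_2)=\ell(W)^*\ell(W)\quad(\ell\in S_2).
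$$
Then \eqref{eq second} holds with equality on $S_1\cup S_2$. It is vacuous outside $\cl F_1\cup\cl F_2$. For $\ell'\in\cl F_1\setminus S_1$ we expand $\ell'$ in the basis $S_1$ and find that, in norm as $\delta\to0$,
$$
\ell'(C_1)-\ell'(W)\ell'(W)^*\longrightarrow\big(\ell'(a_1)-\ell'(z_0)^2\big)1>0.
$$
The same argument applies to $\cl F_2\setminus S_2$. So the lemma applies once $\delta$ is fixed small enough.

Among the functionals vanishing at $v_1$ and $v_2$ there is one with $\ell(W)=1$ and one with $\ell(W)=x+iy$. By \eqref{eq intertwine}, $T_1=T_2$ and this operator commutes with $x+iy$. Being self-adjoint, it commutes with $x$ and $y$.
\end{proof}

\section{Minimal Non-Tame Cones}

The faces of a direct sum of cones are the direct sums of faces of the summands. Hence a tame cone has the following properties.
\begin{itemize}
\item[(T1)] Its quadrilateral faces are its quadrilateral summands, so no two of them share a vertex. Two distinct non-adjacent vertices are opposite in one of them.
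\item[(T2)] Any set of pairwise adjacent vertices generates a simplicial face.
\item[(T3)] The relations of the quadrilateral summands form a basis of the space of linear relations among its vertices.
\end{itemize}

\begin{proposition}\label{prop minimal}
Suppose that $K$ is not tame, but that all its proper faces and all its quotients $K/v$ are tame. Then $K$ satisfies the hypothesis of Proposition \ref{prop three} or of Proposition \ref{prop two}.
\end{proposition}

\begin{proof}
Let $d=\dim K$ and let $n$ be the number of vertices. Then $d\geq3$. If $d=3$, then $K$ is the cone over a polygon with $n\geq5$. All vertices are simple and each has $n-3\geq2$ non-neighbors, so Proposition \ref{prop three} applies.

Assume that $d\geq4$ and that the hypothesis of Proposition \ref{prop two} fails. Any two vertices then lie in a facet, which is tame. By (T1):
\begin{itemize}
\item[(F1)] If $v,w$ are distinct and non-adjacent, then $v\vee w$ is a quadrilateral in which they are opposite.
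\end{itemize}

Suppose that $d=4$. Then $K$ is the cone over a $3$-polytope with, say, $m$ edges and $q$ quadrilateral facets. The other facets are triangles. Euler's formula gives $m=3n-6-q$, and (F1) gives $\binom n2=m+2q$. Thus $2q=(n-3)(n-4)$. The inequality $2m\geq3n$ becomes $3(n-4)\geq(n-3)(n-4)$, so $n\leq6$. For $n=4$ we have a tetrahedron and for $n=5$ a pyramid over a quadrilateral, and both give tame cones. Hence $n=6$ and $m=9$. Every vertex has three neighbors and two non-neighbors, so Proposition \ref{prop three} applies.

It remains to rule out $d\geq5$. In this case every four dimensional face is tame, so it is simplicial or the sum of a half-line and a quadrilateral. Applying this to preimages of faces of $K/v$, we obtain:
\begin{itemize}
\item[(F2)] Every quadrilateral face of $K/v$ is the isomorphic image $\bar R$ of a quadrilateral face $R$ of $K$ with $v\notin R$.
\end{itemize}
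In particular, by (T1), if two neighbors of $v$ have non-adjacent images in $K/v$, then they are opposite in such a face $R$.

\smallskip
\emph{Step 1: no two quadrilateral faces share an edge.} Suppose that $Q_1\neq Q_2$ have vertices $v,q,w_i,p_i$, with $w_i$ opposite to $v$. After scaling $w_i$ and $p_i$ we have $\alpha_iv+w_i=q+p_i$, and we may assume that $\alpha_1\geq\alpha_2>0$. Then
$$
w_2+p_1=w_1+p_2+(\alpha_1-\alpha_2)v.
$$
So the face $w_2\vee p_1$ contains $w_1$ and $p_2$. By (F1) it is a quadrilateral in which $p_1$ is opposite to $w_2$, and hence adjacent to $p_2$. By (F2), $\bar p_1$ and $\bar p_2$ are adjacent in $K/v$. Each is adjacent to $\bar q$, since the image of $Q_i$ is an edge. By (T2) these three vertices generate a three dimensional face of $K/v$. Its preimage is a four dimensional face containing $Q_1$ and $Q_2$, which contradicts (T1).

\smallskip
\emph{Step 2: no two quadrilateral faces share a vertex.} Suppose that $Q_1\ne Q_2$ have vertices $v,q_i,w_i,p_i$, with $w_i$ opposite to $v$. By Step 1 they share only $v$. We claim that $\bar p_1,\bar q_1,\bar p_2,\bar q_2$ are pairwise adjacent in $K/v$.

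If not, then after relabeling $p_1$ and $p_2$ are opposite in a face $R$ as in (F2). Since $v\in Q_i=p_i\vee q_i$ and $v\notin R$, neither $q_1$ nor $q_2$ lies in $R$. As $\bar R$ is a summand of $K/v$, the set $\bar R+\bb R_+\bar q_1$ is a face of $K/v$ that omits $\bar q_2$. Its preimage is a proper face of $K$ containing the quadrilaterals $R$ and $Q_1$, which share $p_1$. This contradicts (T1) and proves the claim.

By (T2), the four vertices generate a simplicial face of $K/v$. Its preimage contains $Q_1$ and $Q_2$, so it is not tame and must be $K$. Hence $d=5$, and $p_1,q_1,p_2,q_2$ are the only neighbors of $v$. By Step 1, $Q_1$ and $Q_2$ are the only quadrilateral faces through $v$. By (F1), $K$ has no vertices besides the seven already named.

Scale these so that $v+w_i=p_i+q_i$, and now let bars denote images in $K/w_1$. The vectors $\bar p_1,\bar q_1,\bar p_2,\bar q_2$ form a basis, and
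$$
\bar v=\bar p_1+\bar q_1,\qquad \bar w_2+\bar p_1+\bar q_1=\bar p_2+\bar q_2.
$$
Thus $K/w_1$ is generated by the five vectors in the second relation, which up to a scalar is the only relation among them. None is a nonnegative combination of the others, so all five are vertices. This contradicts (T3).

\smallskip
\emph{Step 3: $K$ is tame.} Fix a vertex $v$, and let $s\in\{0,1\}$ be the number of quadrilateral faces through it. By (F1), $K/v$ has $n-1-s$ vertices. Its dimension is $d-1$, so by (T3) it has $n-d-s$ quadrilateral faces. By (F2), $K$ has at least $n-d$ quadrilateral faces. By Step 2 their relations have disjoint supports. They therefore form a basis of the $(n-d)$-dimensional space of relations among the vertices of $K$. So $K$ is the direct sum of these quadrilaterals and the remaining extreme rays, contrary to our hypothesis.
\end{proof}

\section{Linear Inequalities and Tight Riesz Interpolation}

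We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm B}]
By Propositions \ref{prop dual} and \ref{prop easy}(1), only the following remains: if a cone $K$ is not tame and $\cl A$ has the $K$-extension property in $\cl B$, then $\cl A$ is r.w.i.\ in $\cl B$. We use induction on $\dim K$. If some proper face or some quotient $K/v$ is not tame, we apply Proposition \ref{prop easy}(2) and the induction hypothesis. Otherwise $K$ is rigid by Proposition \ref{prop minimal}, and Theorem \ref{thm rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
The TR$(k,m)$-property is the $c$-interpolation property for the column $c$ with $k$ entries $-1$ and $m$ entries $1$. Here
$$
K_c=\Big\{(s,t)\in\bb R_+^k\times\bb R_+^m:\ \sum s_i=\sum t_j\Big\}
$$
is the cone over a product of two simplices. Each vertex has $(k-1)(m-1)$ non-neighbors. In a tame cone a vertex has at most one, by (T1). So under the assumption in (3) the cone is not tame, and Theorem \ref{thm B} gives (3)$\Rightarrow$(1). Applying Theorem \ref{thm B} to $M_n(\cl A)\subset M_n(\cl B)$ gives (1)$\Rightarrow$(4). The implications (4)$\Rightarrow$(2)$\Rightarrow$(3) are trivial.
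\end{proof}

All vertices of a product of simplices are simple. So Theorem \ref{thm A} depends only on Proposition \ref{prop three}, and not on Proposition \ref{prop two} or Section 4.

Complete Riesz interpolation also characterizes WEP for operator systems \cite[Proposition 3.4]{Lu}. In that setting the matrices cannot be removed.

\begin{example}
Let $\cl S$ be the space $M_2$ with its usual positive cone and with the matrix cones generated by the tensors $p\otimes q$, $p\in M_n^+$, $q\in M_2^+$. Every positive map from $\cl S$ into an operator system is cp. If $\cl S\subset B(H)$, the identity $\cl S\to M_2$ extends to a ucp map on $B(H)$. This gives a positive unital projection of $B(H)$ onto $\cl S$, which sends solutions of \eqref{eq system} to solutions. So $\cl S$ has every $c$-interpolation property in $B(H)$.

If $\cl S$ had WEP, then being finite dimensional it would be completely order isomorphic to a C*-algebra, that is, to $\bb C^4$ or $M_2$. The first is impossible because $\cl S^+$ is not polyhedral. The second is impossible because the transpose on $M_2$ is positive but not cp.
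\end{example}

\section{Applications and Examples}

\subsection{Quotients of $\bb C^n$}
Let $J\subset\bb C^n$ be a null-subspace, that is, a self-adjoint subspace containing no nonzero positive element. Let $\cl T=\bb C^n/J$ be the operator system quotient. Choose a real matrix $c$ whose columns span $J$, and put $K_J=K_c=\bb R^n_+\cap J^\perp$.

We use the following results from \cite{KPTT} and \cite{Kav2}, which are collected in \cite[Section 3]{Kav1}. For every C*-algebra $\cl A$ we have
$$
\cl A\otimes_{max}\cl T=(\cl A\otimes_{max}\bb C^n)/(\cl A\otimes J).
$$
Moreover $\cl T$ has the lifting property, so $B(H)\otimes_{min}\cl T=B(H)\otimes_{max}\cl T$.

\begin{theorem}\label{thm tensor}
If $K_J$ is tame, then $\cl A\otimes_{min}\cl T=\cl A\otimes_{max}\cl T$ for every C*-algebra $\cl A$. If $K_J$ is not tame, the following are equivalent:
\begin{enumerate}
\item $\cl A$ has WEP;
\item $\cl A\otimes_{min}\cl T=\cl A\otimes_{max}\cl T$ completely order isomorphically;
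\item $(\cl A\otimes_{min}\cl T)^+=(\cl A\otimes_{max}\cl T)^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cl A\subset B(H)$. Every self-adjoint element of $\cl A\otimes\cl T$ has the form $\sum a_i\otimes\dot e_i$ with $a_i\in\cl A_{sa}$, where $\dot e_i$ are the images of the standard basis vectors. By the quotient formula, it is strictly positive in $\cl A\otimes_{max}\cl T$ if and only if \eqref{eq system} is solvable in $\cl A$. Since $\cl A\otimes_{min}\cl T\subset B(H)\otimes_{max}\cl T$, it is strictly positive in $\cl A\otimes_{min}\cl T$ if and only if \eqref{eq system} is solvable in $B(H)$.

The strictly positive elements determine the positive cone. Hence (3) is the $c$-interpolation property of $\cl A$ in $B(H)$, and (2) is this property for all $M_s(\cl A)\subset M_s(B(H))$. Now apply Theorem \ref{thm B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
The coordinates of every element of $J=\spn\{\zeta^2,\bar\zeta^2\}$ sum to zero, so $J$ is a null-subspace. We have $J^\perp=\spn\{1,\zeta,\bar\zeta\}$. Thus $K_J$ is the cone over a regular pentagon, and Theorem \ref{thm tensor} applies. For an operator system of dimension at most two, the minimal and maximal tensor products with any C*-algebra agree \cite{Kav2}. Such a system cannot detect WEP.
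\end{proof}

An operator system is \textbf{C*-nuclear} if its minimal and maximal tensor products with every C*-algebra agree. It has the \textbf{double commutant expectation property} (DCEP) if and only if they agree for $C^*(\bb F_\infty)$ \cite{KPTT}. It is \textbf{subhomogeneous} if it embeds in $M_s(C(X))$ for some $s$ and some compact space $X$.

The positive cone of $M_s(\cl T)$ consists of the sums $\sum p_i\otimes\dot e_i$ with $p_i\in M_s^+$, since null-subspaces are completely proximinal \cite{Kav2}. In the notation of \cite{Ne}, $\cl T$ is therefore the minimal operator system $C^{\min}$ over the cone $C$ dual to $K_J$. Every polyhedral cone $C$ arises in this way, and $C$ is tame if and only if $K_J$ is.

\begin{theorem}\label{thm quotients}
For $\cl T=\bb C^n/J$ the following are equivalent:
\begin{enumerate}
\item $K_J$ is tame;
\item $\cl T$ is C*-nuclear;
\item $\cl T$ is exact;
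\item $\cl T$ has DCEP;
\item $\cl T$ is subhomogeneous;
\item the dual operator system $\cl T^d$ has the lifting property.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm tensor} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(4) is clear. The implication (1)$\Rightarrow$(5) is known: the minimal systems over a half-line and a quadrilateral are subhomogeneous, and this passes to direct sums \cite{Ne}. Exactness passes to subsystems, so (5)$\Rightarrow$(3). The equivalence of (3) and (6) is the duality theorem of \cite{Kav2}. It remains to show that (3) and (4) both fail if $K_J$ is not tame.

Suppose that $\cl T$ is exact, and let $\cl Q$ be the Calkin algebra of $H=\ell^2$. By exactness, a strictly positive element of $\cl Q\otimes_{min}\cl T$ lifts to a positive element of $B(H)\otimes_{min}\cl T=B(H)\otimes_{max}\cl T$. It is therefore positive in $\cl Q\otimes_{max}\cl T$. By Theorem \ref{thm tensor}, $\cl Q$ has WEP, which is false (see \cite{Kav2}).

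Suppose that $\cl T$ has DCEP. By Theorem \ref{thm tensor}, $C^*(\bb F_\infty)$ has WEP. This is false by the negative solution of Connes' embedding problem \cite{JNVWY} and Kirchberg's reformulation of it \cite{Ki}.
\end{proof}

The failure of (4) and (6) for noncommutative cubes and prisms is treated in \cite{FMMS}.

\begin{example}
The dual of $\bb C^n/J$ is the subspace $J^\perp\subset\bb C^n$ with its inherited matrix order \cite{FP}. Applying Theorem \ref{thm quotients} to the pentagon, we see that $\spn\{1,\zeta,\bar\zeta\}\subset\bb C^5$ does not have the lifting property. The first three dimensional operator system without the lifting property was found by Scherer \cite{Sc} inside $M_4(C_r^*(\bb F_2))$, and further examples were given by Harris \cite{Har}. The present example lies in a five dimensional commutative C*-algebra.
\end{example}

\subsection{Decomposable Maps}
Let $\theta:\ell^\infty_3\to\cl D$ be a self-adjoint map into a C*-algebra, with $\theta(e_j)=x_j$. By \cite[Proposition 1.3]{Haa},
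\begin{equation}\label{eq dec}
\|\theta\|_{cb}\leq\|\theta\|_{dec}=\inf\{\|z_1+z_2+z_3\|:\ z_j\in\cl D_{sa},\ -z_j\leq x_j\leq z_j\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm D}]
It is known that the two norms agree for maps from any $\ell^\infty_n$ into a C*-algebra with WEP \cite[Chapter 23]{Pi}. For the converse, let $\cl A\subset B(H)$ and consider the system
$$
x_j<z_j,\quad x_j'<z_j\quad(j=1,2,3),\qquad z_1+z_2+z_3<y,
$$
with $x_j,x_j',y\in\cl A_{sa}$. Its cone consists of the $(s,s',t)\in\bb R^3_+\times\bb R_+^3\times\bb R_+$ with $s_j+s_j'=t$ for all $j$. This is the cone over a cube, which is not tame. By Theorem \ref{thm B} it suffices to show that the system is solvable in $\cl A$ whenever it is solvable in $B(H)$.

Suppose it is solvable in $B(H)$. After translating $z_j$ by $(x_j+x_j')/2$ we may assume that $x_j'=-x_j$. Then $y>0$, and after conjugating by $y^{-1/2}\in\cl A$ we may assume that $y=1$. Define $\theta(e_j)=x_j$. By \eqref{eq dec} with $\cl D=B(H)$, we have $\|\theta\|_{cb}<1$. By hypothesis $\|\theta\|_{dec}<1$ as a map into $\cl A$. So there are $z_j\in\cl A_{sa}$ with $\pm x_j\leq z_j$ and $\|\sum z_j\|<1$. Adding a small positive scalar to each $z_j$ gives a solution in $\cl A$.
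\end{proof}

The $K$-extension property makes sense for cones that are not polyhedral, which correspond to infinite systems of inequalities. Our methods do not cover these.

\begin{question}
For which closed pointed convex cones $K\subset\bb R^d$ does every inclusion of C*-algebras have the $K$-extension property? For all other cones, is this property equivalent to relative weak injectivity?
\end{question}

\end{document}
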